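\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{A short proof of Hickel's \L ojasiewicz inequality\\ on the space of arcs of an analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
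\maketitle

\begin{abstract}
Let $F:X\to Y$ be a morphism of real or complex analytic spaces. M.~Hickel proved that the induced map on arcs satisfies a \L ojasiewicz inequality with respect to its fibres, with an exponent independent of the fibre. We give a short proof. It uses Noetherian induction on the source alone, Newton's lemma, and the fact that an element of a Noetherian algebra has finitely many eigenvalues. We then shorten the proofs of his theorems on Nash sequences and on Gabrielov's rank condition.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is $\mathbb{R}$ or $\C$. An \emph{arc} on a $\K$-analytic space $X$, with \emph{origin} $a$, is an analytic germ $\xi:(\K,0)\to(X,a)$. These arcs form a set $\A_{(X,a)}$, and $\A_X$ is the set of arcs with any origin. Two arcs with different origins are at distance $1$. For arcs with the same origin, in any local embedding of $X$,
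$$\D_X(\xi,\xi')=e^{-\ord(\xi-\xi')}.$$
The distance to the empty set is $1$. A morphism $F:X\to Y$ acts on arcs by $\F(\xi)=F\circ\xi$.

J.C.~Tougeron [T2] showed that, on compact sets, a real analytic map satisfies $\|F(x)-y\|\ge C_y\,\mathrm{dist}(x,F^{-1}(y))^{\alpha}$ with $\alpha$ independent of $y$. Our main subject is the counterpart for arcs, due to M.~Hickel.

\begin{theo}[{[H, Theorem 1.3]}]\label{main}
Let $F:X\to Y$ be a morphism of $\K$-analytic spaces and let $K\subset X$ be compact. There is an integer $\alpha\ge1$ with the following property. For every $\eta\in\A_Y$ and every $a\in K$ there is $C>0$ such that
$$\D_Y(\F(\xi),\eta)\ \ge\ C\,\D_X(\xi,\F^{-1}(\eta))^{\alpha}\qquad\text{for all }\xi\in\A_{(X,a)}.$$
\end{theo}

In [H] the origin of $\eta$ stays in a compact set, and $\xi$ stays in some neighbourhood of a reference arc $\xi_0$ with origin in $K$. That statement is contained in Theorem~\ref{main}, because $\A_{(X,a)}$ is open in $\A_X$.

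Hickel's proof, the only earlier one we know, adapts Tougeron's. It works with ideals on the product of source and target, and doubles the source variables in order to move $\xi_0$ to $0$. It then needs a relative Jacobian criterion [T2, Lemma 2.4], a reduction to bring the ideal into the form which that criterion requires, and two cases according to the position of $\xi_0$. These steps are not needed here. Our ideals live on the source, so the exponent cannot depend on $\eta$, and there is no reference arc. We solve only a maximal independent subsystem of the equations $F(\xi)=\eta$. On its nondegenerate solutions $F$ takes \emph{finitely many} values (Lemma~\ref{sard}), so the remaining equations hold exactly as soon as they hold approximately.

The general scheme, in which either Newton's lemma applies or one passes to a larger ideal, is M.~Greenberg's [Gr], and is also that of [T2] and [H]. Lemma~\ref{sard} is a version for arcs of the classical finiteness of critical values; our contribution is to use it as the source of uniformity. For related inequalities over Henselian valued fields, see L.~Moret-Bailly [M-B] and K.J.~Nowak [No], the latter relying on quantifier elimination.

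\medskip
Three other theorems are stated in the introduction of [H], and we give shorter proofs of them too. The first concerns a morphism $F:(X,0)\to(Y,0)$ of reduced irreducible complex germs. Its generic rank $\grk F$ is the largest rank attained by $F$ at regular points arbitrarily close to $0$. Write $\R_{(X,0)}$ for the open subset of $\A_{(X,0)}$ formed by the arcs not contained in $\Sing X$.

\begin{theo}[{[H, Theorem 1.4]}]\label{gab}
For such an $F$, the following are equivalent:
\begin{itemize}
\item[1)] $\grk F=\dim_0Y$;
\item[2)] the image under $\F$ of each nonempty open subset of $\R_{(X,0)}$ contains a nonempty open subset of $\R_{(Y,0)}$;
\item[3)] $\F(\R_{(X,0)})$ contains a nonempty open subset of $\R_{(Y,0)}$.
\end{itemize}
\end{theo}

The other two concern Nash sequences, which go back to M.~Lejeune-Jalabert [L-J] for hypersurfaces. Let $(X,0)\subset(\K^n,0)$ be any germ and $\varphi=\sum_{k\ge1}A_kt^k$ an arc on $\K^n$. Blow up $\K\times\K^n$ at the origin of the graph of $\varphi$, lift the graph, and repeat. In coordinates, the $i$-th blowing-up is
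$$(t,x)\longmapsto(t,\,t(A_i+x)).$$
Let $(Z_i,0)$ be the $i$-th strict transform of $Z_0=\K\times X$, and $I_i\subset\K\{t,x\}$ its ideal. Denote by $m_i$, $H_i$ and $N_i$ its multiplicity, Hilbert--Samuel function and diagram of initial exponents, with $m_i=0$ and $H_i=0$ if the germ is empty. They depend only on $(A_1,\dots,A_i)\in\K^{ni}$. Recall that the Hilbert--Samuel function of an analytic space is semicontinuous for the analytic Zariski topology ([L-J-T], [B-M2]). Hence that of $Z_0$ is the same at all points $(\tau,\varphi(\tau))$ with $\tau\ne0$ small.

\begin{theo}[{[H, Theorem 1.6]}]\label{stab}
One has $H_{i+1}\le H_i$ pointwise. For large $i$ and small $\tau\neq0$, $H_i$ is the Hilbert--Samuel function of $Z_0$ at $(\tau,\varphi(\tau))$, and $m_i$ is the multiplicity of $X$ at $\varphi(\tau)$. If $\Oc_{X,0}$ is equidimensional, then $m_{i+1}\le m_i$ for all $i$.
\end{theo}

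Equidimensionality is not written in [H], but the last assertion fails without it (Remark~\ref{equi}).

\begin{theo}[{[H, Theorem 1.7]}]\label{semi}
Order the tuples $\mathcal{N}^i=(N_0,\dots,N_i)$ lexicographically. Every irreducible algebraic set $V\subset\K^{ni}$ has a proper algebraic subset $V'$ such that $\mathcal{N}^i$ is constant on $V\setminus V'$ and strictly larger on $V'$.
\end{theo}

Section 2 collects the standard facts we use, and Section 3 proves Theorem~\ref{main}. The rest is independent of Section 3: Section 4 proves Theorems~\ref{stab} and~\ref{semi}, and Section 5 proves Theorem~\ref{gab}. No result of [H] is assumed. We do not discuss its application to motivic volumes.

\section{Background and notation}

On the field $L=\K\{t\}[1/t]$ put $|b|=e^{-\ord b}$, and give tuples the maximum norm. Arcs on $\K^n$ are elements of $\K\{t\}^n$, and their distance is $|\xi-\xi'|$. If $g$ is analytic near the common origin of $\xi$ and $\xi'$, then
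\begin{equation}\label{lip}
|g(\xi)|\le1,\qquad |g(\xi')-g(\xi)|\le|\xi'-\xi|.
\end{equation}

Rings of convergent power series are Noetherian. We use two more textbook facts.
\begin{itemize}
\item[-] \emph{Krull's intersection theorem} [M, Theorem 8.9]. If $\m$ is an ideal of a Noetherian ring, then $\bigcap_k\m^k$ is annihilated by an element of $1+\m$.
\item[-] \emph{The ordinary Jacobian criterion} ([T1, Ch.~II], [M, \S30]). Let $I$ be a prime ideal of height $h$ in $\K\{x\}$. There are $u_1,\dots,u_h\in I$ whose Jacobian matrix has rank $h$ modulo $I$, and $w\notin I$, such that $wI\subset(u_1,\dots,u_h)$.
\end{itemize}

Newton's lemma is a special case of Tougeron's implicit function theorem [T1]. We recall the usual proof.

\begin{lem}\label{newton}
Let $u=(u_1,\dots,u_r)$ be analytic near the origin of an arc $\xi$ on $\K^n$, let $\Delta$ be a minor of order $r$ of its Jacobian matrix, and let $c\in\K\{t\}^r$. If $|u(\xi)-c|<|\Delta(\xi)|^2$, there is an arc $\xi'$ with
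$$u(\xi')=c,\qquad|\xi'-\xi|\le|u(\xi)-c|\,/\,|\Delta(\xi)|.$$
\end{lem}

\begin{proof}
We move only the $r$ coordinates that index the columns of $\Delta$. Let $M^*$ be the adjugate of the corresponding submatrix, evaluated at $\xi$, and let $\delta=\Delta(\xi)$. By Taylor's formula,
$$u(\xi+\delta M^*z)=u(\xi)+\delta^2\big(z+Q(t,z)\big),\qquad Q\in(z)^2\,\K\{t,z\}^r.$$
The vector $b=(c-u(\xi))/\delta^2$ vanishes at $t=0$. The ordinary implicit function theorem gives a solution $z(t)$ of $z+Q(t,z)=b$ with $z(0)=0$. Since $|Q|\le|z|^2$, we have $|z|=|b|$. Take $\xi'=\xi+\delta M^*z$.
\end{proof}

The remaining notation serves only in Section 4. Order the exponents $\beta\in\mathbb{N}^{n+1}$ by degree and then lexicographically. For an ideal $J$ of $\K\{t,x\}$ or $\K[[t,x]]$, the diagram $N(J)$ is the set of least exponents of the nonzero elements of $J$. It determines the Hilbert--Samuel function $H_J$, where $H_J(k)$ is the codimension of $J+(t,x)^{k+1}$. The \emph{vertices} of a diagram are its minimal elements for the componentwise order. Diagrams are compared by comparing lexicographically their increasing lists of vertices, padded with $\infty$. This order has two properties.
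\begin{itemize}
\item[(i)] If $N<N'$, then $N$ has a vertex $\beta$ such that $N$ contains more exponents $\le\beta$ than $N'$ does. Indeed, take the vertex of $N$ at which the lists first differ. The diagrams agree below $\beta$, and $\beta\notin N'$.
\item[(ii)] It is a well-order. Along a strictly decreasing infinite sequence, each entry of the list would become constant, with a limit other than $\infty$. These limits would form an infinite antichain, contrary to Dickson's lemma.
\end{itemize}
For $A\in\K^n$, the strict transform $T_AJ$ is the ideal generated by the series
$$t^{-k}f(t,t(A+x)),\qquad k\ge0,\quad f\in J\cap(t,x)^k.$$
Thus $I_{i+1}=T_{A_{i+1}}I_i$. Passing to formal series commutes with $T_A$, by flatness, and changes neither $N(J)$ nor $H_J$.

\section{\L ojasiewicz inequalities along fibres in the space of arcs}

The following lemma says that a function whose differential vanishes along a manifold of arcs takes finitely many values there.

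\begin{lem}\label{sard}
Let $u=(u_1,\dots,u_r)$, $G$ and $w$ be analytic near $a\in\K^n$, and let $c\in\K\{t\}^r$. Put $\Delta=\det(\partial u_i/\partial x_j)_{i,j\le r}$ and $s=w\Delta$. Suppose that, for every minor $\mu$ of order $r+1$ of the Jacobian matrix of $(u,G)$, the product $w\mu$ lies in the ideal $(u-c)$ of $\K\{t,x-a\}$. Then $G$ takes finitely many values on
$$S=\{\xi\in\A_{(\K^n,a)}:\ u(\xi)=c,\ s(\xi)\ne0\}.$$
\end{lem}

\begin{proof}
Consider the Noetherian $L$-algebra
$$B=\K\{t,x-a\}[1/t,1/s]\,/\,(u-c).$$
The eigenspaces of multiplication by $G$ on $B$ are ideals, and their sum is direct. By the ascending chain condition, there are only finitely many eigenvalues in $L$. It therefore suffices to show that $G(\xi)$ is an eigenvalue for each $\xi\in S$.

Evaluation at $\xi$ is a homomorphism $B\to L$ whose kernel $\m$ is generated by the $z_j=x_j-\xi_j(t)$. Since $\Delta(\xi)\ne0$, the linear parts of the relations $u=c$ show that $z_{r+1},\dots,z_n$ span $\m/\m^2$. The $L$-linear derivation
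$$E(g)=\frac1\Delta\sum_{j>r}z_j\,\det\frac{\partial(u_1,\dots,u_r,g)}{\partial(x_1,\dots,x_r,x_j)}$$
kills each $u_i-c_i$, so it acts on $B$. We have $E(B)\subset\m$, whence $E(\m^k)\subset\m^k$, and $E(z_j)=z_j$ for $j>r$. So, as in Euler's identity, $E$ acts on $\m^k/\m^{k+1}$ as multiplication by $k$.

By hypothesis, $E$ kills the element $g=G-G(\xi)$ of $\m$. If $g\in\m^k$ with $k\ge1$, then $kg\in\m^{k+1}$. Hence $g\in\bigcap_k\m^k$. By Krull's theorem $gb=0$ for some $b\in1+\m$, and this nonzero $b$ is an eigenvector with eigenvalue $G(\xi)$.
\end{proof}

\begin{prop}\label{local}
Let $F=(F_1,\dots,F_p)$ be analytic near $0\in\K^n$. There are a neighbourhood $U$ of $0$ and an integer $\alpha\ge1$ such that, for all $a\in U$ and $\eta\in\K\{t\}^p$, there is $C>0$ with
$$|F(\xi)-\eta|\ge C\rho(\xi)^\alpha\quad\text{for all }\xi\in\A_{(\K^n,a)},$$
where $\rho(\xi)\le 1$ is the distance from $\xi$ to $\F^{-1}(\eta)$.
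\end{prop}

\begin{proof}
For an ideal $I\subset\K\{x\}$ generated by a finite tuple $f$, put
$$\eps_I(\xi)=\max\big(|f(\xi)|,\ |F(\xi)-\eta|\big)\le1.$$
By (\ref{lip}), two choices of $f$ give the same value on all arcs with origin close to $0$, whatever $\eta$ is. Call $I$ \emph{good} if the proposition holds with $\eps_I(\xi)$ in place of $|F(\xi)-\eta|$. The unit ideal is good, and we must show that $(0)$ is. Suppose not, and let $I$ be maximal among the ideals that are not good.

\smallskip
\emph{The ideal $I$ is prime.} If $gg'\in I$, then $\eps_I\ge\eps_{I+(g)}\,\eps_{I+(g')}$ on arcs with origin close to $0$. If neither $g$ nor $g'$ were in $I$, both larger ideals would be good, and so would $I$.

\smallskip
\emph{Choice of equations.} Take $u_1,\dots,u_h$ and $w$ from the Jacobian criterion. Adjoin as many components of $F$ as possible while keeping the differentials independent over the fraction field of $\K\{x\}/I$. After renumbering the components and the variables, we obtain
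$$u=(u_1,\dots,u_h,F_1,\dots,F_k),\qquad\Delta=\det(\partial u_i/\partial x_j)_{i,j\le r}\notin I,$$
where $r=h+k$ (and $\Delta=1$ if $r=0$). By maximality of $k$, every minor $\mu$ of order $r+1$ of the Jacobian matrix of any $(u,F_j)$ lies in $I$. So $w\mu\in(u_1,\dots,u_h)$. Since $s=w\Delta$ is not in $I$, the ideal $I+(s)$ is good, with some $U$ and $\alpha$. Shrink $U$ so that the finitely many relations $w\mu\in(u_1,\dots,u_h)$ hold on it.

Only now do we fix $a\in U$ and $\eta$. Let $C$ be the corresponding constant for $I+(s)$, and put $c=(0,\dots,0,\eta_1,\dots,\eta_k)$. By Lemma~\ref{sard}, applied to each $F_j$, the map $F$ takes finitely many values on $S$. So there is $\gamma\in(0,1]$ such that, for arcs $\xi'$ with origin $a$,
\begin{equation}\label{gap}
u(\xi')=c,\quad s(\xi')\ne0,\quad|F(\xi')-\eta|<\gamma\quad\Longrightarrow\quad F(\xi')=\eta.
\end{equation}

\emph{The estimate.} Let $\xi$ have origin $a$, and write $\eps=\eps_I(\xi)$ and $\sigma=|s(\xi)|$. If $\eps\ge\gamma\sigma^2$, then
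$$\eps\ \ge\ \gamma\max(\eps,\sigma)^2\ =\ \gamma\,\eps_{I+(s)}(\xi)^2\ \ge\ \gamma C^2\rho(\xi)^{2\alpha}.$$
If $\eps<\gamma\sigma^2$, then Lemma~\ref{newton} applies, because $|u(\xi)-c|\le\eps$ and $\sigma\le|\Delta(\xi)|$. It gives $\xi'$ with $u(\xi')=c$ and $|\xi'-\xi|\le\eps/\sigma<\gamma\sigma$. By (\ref{lip}), $s(\xi')\ne0$ and $|F(\xi')-\eta|<\gamma$. So $F(\xi')=\eta$ by (\ref{gap}), and
$$\rho(\xi)^{2\alpha}\ \le\ \rho(\xi)^2\ \le\ \eps^2/\sigma^2\ \le\ \eps.$$
Thus $I$ is good, with exponent $2\alpha$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Near a point of $K$, write $X$ as $\{f=0\}$ in an open subset of $\K^n$, embed $Y$ locally in $\K^p$, and extend $F$ to the ambient open set. If $\eta(0)\ne F(a)$, the left side of the inequality is $1$ and we take $C=1$. Otherwise apply Proposition~\ref{local} to the map $(F,f)$ and the arc $(\eta,0)$. The arcs with origin $a$ in that fibre are exactly those of $\F^{-1}(\eta)$, and $f(\xi)=0$ for $\xi\in\A_{(X,a)}$. This gives the inequality, with one exponent, for all $a$ in a neighbourhood of the chosen point. Cover $K$ by finitely many such neighbourhoods and take the largest exponent.
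\end{proof}

\begin{rem}
With one more classical theorem, $C$ can be taken independent of $a\in K$, which gives the exact analogue of Tougeron's inequality. Let $P$ be a closed polydisc, or a closed cube if $\K=\mathbb{R}$. By Frisch's theorem [F], the ring of germs of analytic functions along $\{0\}\times P\subset\K^{n+1}$ is Noetherian. Use it in place of $\K\{t,x-a\}$ in Lemma~\ref{sard}. As $P$ is convex, Hadamard's lemma shows that the $z_j$ still generate $\m$, so the proof applies to all arcs with origin in $P$ at once. Taking $P\subset U$ centred at $0$ makes $\gamma$ independent of $a\in P$. The induction then goes through with $C$ independent of $a$ in the definition of a good ideal.
\end{rem}

\section{Nash sequences along an arc}

The inequality $H_{i+1}\le H_i$ is a case of Bennett's theorem [B], and Hickel notes that stabilization appears, over $\C$ and in another form, in [L-J-T]. He proves stabilization by reduction to hypersurfaces through the standard basis theory of [B-M2]. We use instead the classical link with normal flatness [B], which an ascending chain of ideals provides at once.

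\begin{proof}[Proof of Theorem~\ref{stab}]
At stage $i$ replace $x$ by $x-\sum_{k>i}A_kt^{k-i}$. The graph and its lifts become the $t$-axis, and every blowing-up becomes $(t,x)\mapsto(t,tx)$. Put $\Oc=\K\{t,x\}$, $\m=(t,x)$ and $\p=(x)$.

\smallskip
\emph{Monotonicity.} Setting $t=1$ maps the forms of degree $j$ in $(t,x)$ onto $Q_j=\Oc/(I_{i+1}+(t)+\m^{j+1})$. This map kills the degree $j$ part $f_j$ of each $f\in I_i\cap\m^j$, because $t^{-j}f(t,tx)\equiv f_j(1,x)$ modulo $t$. So $\dim Q_j\le H_i(j)-H_i(j-1)$, with $H_i(-1)=0$. Filtering $\Oc/(I_{i+1}+\m^{k+1})$ by the powers of $t$ gives
$$H_{i+1}(k)\le\sum_{j\le k}\dim Q_j\le H_i(k).$$

\emph{Stabilization.} Let $J_i\subset\K\{t\}[x]$ be the homogeneous ideal of initial forms of $I_i$ for the $\p$-adic filtration. Suppose that $g$ is a form of degree $j$ in $x$ with $tg\in J_i$. Choose $f\in I_i$ with $f\equiv tg$ modulo $\p^{j+1}$. Then $f\in\m^{j+1}$ and $t^{-j-1}f(t,tx)\equiv g$ modulo $\p^{j+1}$. Therefore
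$$J_i\subset(J_i:t)\subset J_{i+1}.$$
Since $\K\{t\}[x]$ is Noetherian, $J_i=(J_i:t)$ for large $i$. For such $i$, each finite $\K\{t\}$-module $G_j=(\p^j+I_i)/(\p^{j+1}+I_i)$ is torsion-free, hence free, of some rank $r_j$.

Fix $k$. The coherent sheaves $G_0,\dots,G_k$ on the $t$-axis remain free at $\tau$ near $0$. At the point $(\tau,0)$, the module $\Oc/(I_i+\p^{k+1})$ thus splits as $\bigoplus_{j\le k}G_j$, compatibly with the $\p$-adic filtration. The image of $(t-\tau,x)^{k+1}$ in it is $\bigoplus_j(t-\tau)^{k+1-j}G_j$. So the Hilbert--Samuel function of $Z_i$ at $(\tau,0)$ takes at $k$ the value $\sum_{j\le k}(k+1-j)r_j$, for all small $\tau$, including $0$. As the blowings-up are isomorphisms over $t\ne0$, this proves the assertion on $H_i$.

Finally, the Hilbert--Samuel function determines the multiplicity, which is unchanged by taking the product with $\K$. In the equidimensional case all nonempty $(Z_i,0)$ have the same Krull dimension, so $H_{i+1}\le H_i$ gives $m_{i+1}\le m_i$.
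\end{proof}

\begin{rem}\label{equi}
For $X=\{x_1=0\}\cup\{x_2x_3=x_4=0\}\subset\K^4$ and $\varphi=(t,0,0,0)$, one has $m_0=1$ and $m_1=2$.
\end{rem}

We turn to Theorem~\ref{semi}. Hickel compares standard bases over $V$ with standard bases over its subvarieties. This can be avoided: since the order is lexicographic, $N_{i+1}$ need only be studied where $\mathcal{N}^i$ is constant.

Give a subset $S\subset\K^l$ the induced Zariski topology. A function $\nu$ from $S$ to an ordered set is \emph{upper semicontinuous} if each $s_0\in S$ has a neighbourhood on which $\nu\le\nu(s_0)$. Call a family $(J_s)_{s\in S}$ of ideals of $\K[[t,x]]$ \emph{polynomial} if there is an ideal $\J\subset\K[s][[t,x]]$ with $J_s=\{f(s):f\in\J\}$ for all $s\in S$. Part 1) below is due to E.~Bierstone and P.D.~Milman [B-M1].

\begin{lem}\label{fam}
Let $(J_s)_{s\in S}$ be a polynomial family.
\begin{itemize}
\item[1)] The function $s\mapsto N(J_s)$ is upper semicontinuous.
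\item[2)] If $H_{J_s}$ is independent of $s$, then $(T_AJ_s)_{(s,A)\in S\times\K^n}$ is a polynomial family.
\end{itemize}
\end{lem}

\begin{proof}
1) Consider the matrix whose columns, indexed by $f\in\J$, list the coefficients of $f(s)$ with exponent $\le\beta$. By Gaussian elimination, its rank is the number of exponents $\le\beta$ in $N(J_s)$. Near $s_0$, this rank is at least its value at $s_0$. Apply this to the finitely many vertices of $N(J_{s_0})$. By (i), the inequality $N(J_{s_0})<N(J_s)$ is impossible near $s_0$.

2) Fix $k$, and let $\J_k$ be the set of $g\in\J$ with $g(s)\in(t,x)^k$ for all $s\in S$. We claim that evaluation at any $s_0\in S$ maps $\J_k$ onto $J_{s_0}\cap(t,x)^k$.

By hypothesis, the matrix of the coefficients of degree $<k$ has constant rank $r$ on $S$. Choose $r$ rows and $r$ columns $f_1,\dots,f_r$ whose minor $\delta\in\K[s]$ does not vanish at $s_0$. Let $f\in\J$ satisfy $f(s_0)\in(t,x)^k$. Cramer's rule gives $c_j\in\K[s]$, vanishing at $s_0$, such that the coefficients of
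$$g=\delta f-\sum_jc_jf_j$$
in the chosen rows are zero. Its other coefficients of degree $<k$ are, up to sign, minors of order $r+1$, so they vanish on $S$. Thus $g\in\J_k$ and $g(s_0)=\delta(s_0)f(s_0)$, which proves the claim.

For $g\in\J_k$, delete the terms of degree $<k$; this does not change $g(s)$ for $s\in S$. Then substitute $t(A+x)$ for $x$ and divide by $t^k$. As $k$ and $g$ vary, the resulting series generate an ideal of $\K[s,A][[t,x]]$. By the claim, its value at each $(s,A)\in S\times\K^n$ is $T_AJ_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semi}]
Pass to formal series. We show by induction that $\mathcal{N}^i$ is upper semicontinuous on $\K^{ni}$, and that $I_i$ is a polynomial family on each level set $S$ of $\mathcal{N}^i$. The case $i=0$ is trivial.

On $S$ the function $H_i$ is constant. By Lemma~\ref{fam}, $I_{i+1}$ is a polynomial family on $S\times\K^n$, and $N_{i+1}$ is upper semicontinuous there. So at all points of $\K^{n(i+1)}$ near a given point of $S\times\K^n$, either $\mathcal{N}^i$ is smaller, or $\mathcal{N}^i$ is the same and $N_{i+1}$ is not larger. Hence $\mathcal{N}^{i+1}$ is upper semicontinuous. Each of its level sets lies in some $S\times\K^n$, which completes the induction.

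By (ii), $\mathcal{N}^i$ attains a minimum on $V$. By semicontinuity, the set where it does so is open in $V$. Take $V'$ to be its complement.
\end{proof}

\begin{rem}
The tuple $(H_0,\dots,H_i)$ is also upper semicontinuous, which answers the Hilbert--Samuel half of the question in [H, Remark 4.14]. Indeed, in a polynomial family $N(J_s)$ takes finitely many values; otherwise, by (ii), the open sets $\{s:N(J_s)\le N\}$ would contain an infinite strictly increasing chain. So $H_{J_s}$ takes finitely many values, and finitely many integers $k$ suffice to compare them. Each $H_{J_s}(k)$ is the corank of a polynomial matrix, so $H_{J_s}$ is upper semicontinuous. The induction above now applies with $H$ in place of $N$.
\end{rem}

\section{Gabrielov's rank condition and the space of arcs}

Here $\K=\C$. We first recover the charts of [H, Corollary 4.4]. Let $(X,0)$ be reduced and irreducible of dimension $e$, let $\V\subset\R_{(X,0)}$ be open, and let $\varphi\in\V$. By Theorem~\ref{stab}, $(Z_i,0)$ is smooth of dimension $e+1$ for large $i$. It contains the lifted graph, so $t$ is part of a coordinate system $(t,z)$ on it. The composite $Z_i\to Z_0\to X$ has the form
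$$W(t,z)=\sum_{k\le i}A_kt^k+t^ix(t,z),\qquad x(0,0)=0.$$
Take $i$ large and restrict $W$ to a small polydisc. Then:
\begin{itemize}
\item[(a)] for each $v\in\C^e$, the arc $W(t,tv)$ belongs to $\V$;
\item[(b)] for each $t\ne0$, the map $W(t,\cdot)$ is an open embedding into $\Reg X$;
\item[(c)] no nonzero $g\in\Oc_{X,0}$ vanishes on all the arcs of $\V$.
\end{itemize}
Property (b) holds because the blowings-up are isomorphisms over $t\neq0$. For (c), the zeros of $g$ are nowhere dense near $0$, so $g\circ W\ne0$ by (b). Hence $g(W(t,tv))\ne0$ for general $v$.

The implication $1)\Rightarrow2)$ below needs only Newton's lemma, where [H] also uses a finite projection, its discriminant and Puiseux's theorem. The argument for $3)\Rightarrow1)$ is essentially Hickel's.

\begin{proof}[Proof of Theorem~\ref{gab}]
Embed $X$ in $\C^n$, with prime ideal $I$, and $Y$ in $\C^p$. Put $d=\dim_0Y$.

\smallskip
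$1)\Rightarrow2)$. Let $\V\subset\R_{(X,0)}$ be open and nonempty. Take $u=(u_1,\dots,u_h)$ and $w$ from the Jacobian criterion. On a dense open subset of $\Reg X$, the tangent space is $\ker du$. So by 1), after renumbering, the Jacobian matrix of $(u,F_1,\dots,F_d)$ has a minor $\Delta\notin I$ of order $h+d$. Since $\dim\Sing Y<d$, some function $g$ vanishing on $\Sing Y$ satisfies $g\circ F\notin I$. By (c), there is $\xi\in\V$ on which none of $w$, $\Delta$, $g\circ F$ vanishes. Then $\theta=F(\xi)$ belongs to $\R_{(Y,0)}$.

For small $t\ne0$, the forms $dy_1,\dots,dy_d$ are independent on $T_{\theta(t)}Y$, because their pull-backs are independent on $T_{\xi(t)}X$. So there are $q_1,\dots,q_{p-d}$ in the ideal of $Y$ such that
$$\Phi=(y_1,\dots,y_d,q_1,\dots,q_{p-d})$$
has Jacobian determinant $\delta\ne0$ at the arc $\theta$. By Taylor's formula and Cramer's rule, $\Phi$ is injective on the ball $|\theta'-\theta|<|\delta|$.

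Let $\theta'\in\A_{(Y,0)}$ be close to $\theta$. Lemma~\ref{newton} gives $\xi'$ close to $\xi$ with $u(\xi')=0$ and $F_j(\xi')=\theta'_j$ for $j\le d$. As $w(\xi')\ne0$ and $wI\subset(u)$, the arc $\xi'$ lies on $X$, hence in $\V$. The arcs $F(\xi')$ and $\theta'$ are both close to $\theta$ and have the same image under $\Phi$, so they are equal. Thus $\F(\V)$ contains a neighbourhood of $\theta$.

\smallskip
$2)\Rightarrow3)$. The set $\R_{(X,0)}$ is nonempty, by the curve selection lemma.

\smallskip
$3)\Rightarrow1)$. Suppose that $\grk F<d$. For a small representative of $X$, Sard's theorem shows that $\Sigma=F(\Reg X)\cap\Reg Y$ has measure zero in $\Reg Y$. Take $W$ as above for an open subset of $\R_{(Y,0)}$ contained in $\F(\R_{(X,0)})$. By (b), each set
$$\{v\in\C^d:\ W(1/k,v/k)\text{ is defined and lies in }\Sigma\},\qquad k\ge1,$$
has measure zero. By (a), each arc $W(t,tv)$ lifts to $\R_{(X,0)}$, so these countably many sets cover $\C^d$. This is absurd.
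\end{proof}

\section*{Bibliography}
\small
\begin{description}
\item[{[B]}] B.M. Bennett, \textit{On the characteristic functions of a local ring}, Ann. of Math. (2) \textbf{91} (1970), 25--87.
\item[{[B-M1]}] E. Bierstone and P.D. Milman, \textit{Relations among analytic functions I}, Ann. Inst. Fourier \textbf{37} (1987), no.~1, 187--239.
\item[{[B-M2]}] E. Bierstone and P.D. Milman, \textit{Uniformization of analytic spaces}, J. Amer. Math. Soc. \textbf{2} (1989), 801--836.
\item[{[F]}] J. Frisch, \textit{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.
\item[{[Gr]}] M. Greenberg, \textit{Rational points in Henselian discrete valuation rings}, Publ. Math. I.H.\'E.S. \textbf{31} (1966), 59--64.
\item[{[H]}] M. Hickel, \textit{Sur quelques aspects de la g\'eom\'etrie de l'espace des arcs trac\'es sur un espace analytique}, Ann. Fac. Sci. Toulouse (6) \textbf{14} (2005), 1--50. Statements are numbered as in arXiv:math/0405453.
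\item[{[L-J]}] M. Lejeune-Jalabert, \textit{Courbes trac\'ees sur un germe d'hypersurface}, Amer. J. Math. \textbf{112} (1990), 525--568.
\item[{[L-J-T]}] M. Lejeune-Jalabert and B. Teissier, \textit{Contribution \`a l'\'etude des singularit\'es du point de vue du polygone de Newton}, thesis, Universit\'e Paris VII, 1973.
\item[{[M]}] H. Matsumura, \textit{Commutative ring theory}, Cambridge University Press, 1986.
\item[{[M-B]}] L. Moret-Bailly, \textit{An extension of Greenberg's theorem to general valuation rings}, arXiv:1106.0984.
\item[{[No]}] K.J. Nowak, \textit{Some results of geometry over Henselian fields with analytic structure}, arXiv:1808.02481.
\item[{[T1]}] J.C. Tougeron, \textit{Id\'eaux de fonctions diff\'erentiables}, Ergebnisse der Mathematik \textbf{71}, Springer, 1972.
\item[{[T2]}] J.C. Tougeron, \textit{An extension of Whitney's spectral theorem}, Publ. Math. I.H.\'E.S. \textbf{40} (1971), 139--148.
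\end{description}
\end{document}
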